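\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cc}{\mathcal{C}}

\title[A short proof of the bilinear Rubio de Francia inequality]{A Short Proof of the Bilinear Rubio de Francia Inequality for Arbitrary Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bilinear Fourier multipliers, orthogonality}
\subjclass[2020]{42B20, 42B25}

\begin{document}

\begin{abstract}
Benea and Bernicot showed that, for $r>2$, the $\ell^r$ sum of smooth bilinear projections onto disjoint frequency squares maps $L^p\times L^q$ into $L^s$ when $r'<p,q\le\infty$, $\frac1p+\frac1q=\frac1s$ and $s<r$. We deduce this theorem, in its full range, from one weak $L^2$ inequality, which is proved by expanding a square. There are no tiles and no stopping times. A short additional argument shows that $s<r$ can be relaxed to $s<\infty$.
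\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rubio de Francia \cite{RF} extended one half of the Littlewood--Paley inequality to arbitrary disjoint intervals $I_k$. For $r\ge2$ and $r'<p<\infty$,
\[
\Big\|\Big(\sum_k\big|(\one_{I_k}\hat f)^\vee\big|^r\Big)^{1/r}\Big\|_p\lesssim\|f\|_p .
\]
The linear theory starts from the case $p=r=2$, which is Plancherel's theorem. Bilinear analogues, which go back to Lacey's work on congruent strips \cite{Lacey}, have no such immediate case when the frequency regions have arbitrary sizes.

Let $\Omega$ be a collection of disjoint squares $\omega=\omega_1\times\omega_2$, with side lengths $\ell_\omega$. Only their interiors matter, so we take $\omega_1$ and $\omega_2$ of the form $[a,b)$. Let $\Phi_\omega$ be a smooth function adapted to $\omega$: it vanishes outside $\omega$, and $|\partial^\gamma\Phi_\omega|\le C_0\ell_\omega^{-|\gamma|}$ for $|\gamma|\le10$. Set
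\[
T_r(f,g)(x)=\Big(\sum_{\omega\in\Omega}\Big|\int_{\R^2}\hat f(\xi)\hat g(\eta)\Phi_\omega(\xi,\eta)e^{2\pi ix(\xi+\eta)}\,d\xi\,d\eta\Big|^r\Big)^{1/r}.
\]
For general $f\in L^p$ and $g\in L^q$, the integral means $\iint\check\Phi_\omega(x-y,x-z)f(y)g(z)\,dy\,dz$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Benea and Bernicot \cite{BB}]\label{thm:main}
Let $r>2$, $r'<p,q\le\infty$, $\frac1p+\frac1q=\frac1s$ and $\frac{r'}2<s<r$. Then
\begin{equation}\label{eq:main}
\|T_r(f,g)\|_s\lesssim\|f\|_p\|g\|_q,
\end{equation}
with a constant depending only on $p,q,r$ and $C_0$.
\end{theorem}

The proof in \cite{BB} discretizes a trilinear form into tiles, attaches a size and an energy to each of the three functions, and sorts the tiles into columns and rows. Three further stopping times are then needed to reach the full range. Bernicot and Vitturi combined sizes and energies with the variational Carleson theorem to treat non-smooth projections onto dyadic squares \cite{BV1} and dyadic rectangles \cite{BV2}. This recovers \eqref{eq:main} for $r'<p,q<r$. Bernicot's recent work on arbitrary strips \cite{Ber} also follows the scheme of \cite{BB}. As far as we know, the original argument has remained the only proof in the full range.

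We may assume $r<\infty$, since $T_\infty\le T_r$. As usual, we pass to a model operator $T(f,g)=(\sum_\omega|f_\omega g_\omega|^r)^{1/r}$, where $f_\omega$ and $g_\omega$ are frequency localizations of $f$ to $\omega_1$ and of $g$ to $\omega_2$. The closure of the range of $(\frac1p,\frac1q)$ in Theorem \ref{thm:main} is the pentagon with vertices
\begin{equation}\label{eq:pentagon}
\big(\tfrac1r,0\big),\quad\big(\tfrac1{r'},0\big),\quad\big(\tfrac1{r'},\tfrac1{r'}\big),\quad\big(0,\tfrac1{r'}\big),\quad\big(0,\tfrac1r\big).
\end{equation}
By symmetry and interpolation, it is enough to have an estimate at each of the first three.

\begin{proposition}\label{prop:main}
Let $T$ be a model operator (Definition \ref{def:model}). If $\|g\|_\infty\le1$, $t>0$, and $F,G\subset\R$ have finite measure, then
\begin{align}
\|T(f,g)\|_r&\lesssim\|f\|_r,\label{eq:v1}\\
|\{T(\one_F,g)>t\}|&\lesssim t^{-r'}|F|,\label{eq:v2}\\
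|\{T(\one_F,\one_G)>t\}|&\lesssim t^{-r'/2}|F|^{1/2}|G|^{1/2}.\label{eq:v3}
\end{align}
\end{proposition}

The idea is to fix $g$ and to regard $|g_\omega(x)|^2\,dx$ as a measure on $\R\times\Omega$. Where the maximal function of $|g|^2$ is bounded, the linear map $f\mapsto f_\omega(x)$ is of weak type $(2,2)$ for this measure (Proposition \ref{prop:energy}). All three estimates follow from this in a few lines. We add some comments on the method and its sources.
\begin{enumerate}
\item[a)] Beyond elementary Fourier analysis, the proof of Theorem \ref{thm:main} uses only the Hardy--Littlewood maximal theorem and Marcinkiewicz interpolation.
\item[b)] Columns, the orthogonality along them, and the splitting $|g_\omega|^r=|g_\omega|^{r-2}|g_\omega|^2$ are taken from \cite[Section 2]{BB}. Proposition \ref{prop:energy} is a variant of the standard $TT^*$ proof of the weak Bessel inequality for tiles; see \cite[Lemma 5.1]{Thiele} and \cite[Proposition 3.6]{BB}. There one must first select disjoint tiles. The new point is that the weight $|g_\omega|^2$ does the work of disjointness, so nothing has to be selected.
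\item[c)] Turning one function into a measure is the classical Carleson measure approach to paraproducts \cite{CM}. Interpolating a wave packet embedding between weak $L^2$ and $L^\infty$ is also the approach of Do and Thiele \cite{DT}, who work with outer measures.
\item[d)] It was left open in \cite{BB} whether the condition $s<r$ is necessary. Theorem \ref{thm:ext} shows that it is not. We make no claim about $r=2$ or about non-smooth projections.
\end{enumerate}

Section \ref{sec:model} introduces the model operator and the column estimate. Section \ref{sec:energy} contains the weak $L^2$ inequality, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:ext}, which is not needed for that proof, treats $s\ge r$.

\section{The Model Operator and the Column Estimate}\label{sec:model}

We write $\M$ for the uncentered Hardy--Littlewood maximal operator, and
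\[
P_L(x)=\frac{L}{1+L^2x^2},\qquad\text{so that}\qquad P_L*|f|\le\pi\,\M f .
\]
By monotone convergence, we may assume that $\Omega$ is finite.

\begin{definition}\label{def:model}
A \emph{bump} on an interval $I$ is a continuous function $m:\R\to\R$ which vanishes outside $I$, and whose restriction to $\bar I$ is $C^2$ with $|m^{(k)}|\le|I|^{-k}$ for $k=0,1,2$. Given bumps $m_\omega$ on $\omega_1$ and $n_\omega$ on $\omega_2$, the associated \emph{model operator} is
\[
T(f,g)=\Big(\sum_{\omega\in\Omega}|f_\omega\,g_\omega|^r\Big)^{1/r},\qquad f_\omega=f*\check m_\omega,\quad g_\omega=g*\check n_\omega .
\]
\end{definition}

If $m$ is a bump on $I$, and $\tilde m$ is a bump on an interval at least as long as $I$, then
\begin{equation}\label{eq:kernel}
|\check m|+|(m\tilde m)^\vee|\lesssim P_{|I|}.
\end{equation}
Indeed, both terms are at most $|I|$. Two integrations by parts over the support, the first of which has no boundary terms, show that both are $O(|I|^{-1}x^{-2})$. In particular,
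\begin{equation}\label{eq:size}
|f_\omega|\lesssim\M f,\qquad|g_\omega|\lesssim\M g .
\end{equation}

It suffices to prove \eqref{eq:main} uniformly for model operators. To see this, expand $\Phi_\omega$ in a double sine series on $\omega=[a,a+\ell)\times[b,b+\ell)$. Five integrations by parts in each variable show that the coefficients are $O((jk)^{-5})$. The function
\[
m^j_\omega(\xi)=(\pi j)^{-2}\sin\big(\pi j(\xi-a)/\ell\big)\one_{\omega_1}(\xi)
\]
is a bump on $\omega_1$. Defining $n_\omega^k$ on $\omega_2$ in the same way, we have on all of $\R^2$
\[
\Phi_\omega(\xi,\eta)=\sum_{j,k\ge1}c_\omega^{jk}\,m_\omega^j(\xi)\,n_\omega^k(\eta),\qquad|c_\omega^{jk}|\lesssim(jk)^{-3}.
\]
Hence $T_r\lesssim\sum_{j,k}(jk)^{-3}T^{jk}$ pointwise, where the $T^{jk}$ are model operators. The reduction follows, because $\|\cdot\|_s^{1/2}$ is subadditive for $s\ge\frac12$ and $\sum_{j,k}(jk)^{-3/2}<\infty$.

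\subsection{Columns}
A \emph{column} is a subcollection $\cc\subseteq\Omega$ whose intervals $\omega_1$ have a common point. Since the squares are disjoint, the intervals $\omega_2$ of a column are disjoint.

\begin{lemma}\label{lem:column}
Let $\cc$ be a column with $\ell_\omega\ge L$ for all $\omega\in\cc$, and let $g\in L^\infty$. Then for every $x$,
\[
\sum_{\omega\in\cc}P_L*|g_\omega|^2(x)\le4\,P_L*|g|^2(x).
\]
\end{lemma}

\begin{proof}
By translation and dilation, we may take $x=0$ and $L=1$. Put $h(y)=g(y)/(y+i)$. Since $P_1(y)=|y+i|^{-2}$, we have $\|h\|_2^2=P_1*|g|^2(0)$. Inserting $g(z)=\big((y+i)-(y-z)\big)h(z)$ in the convolution that defines $g_\omega(y)$ gives
\begin{equation}\label{eq:identity}
g_\omega(y)=(y+i)\,(h*\check n_\omega)(y)-(h*\psi_\omega)(y),\qquad\psi_\omega(y)=y\,\check n_\omega(y).
\end{equation}
As $\ell_\omega\ge1$, both $|n_\omega|$ and $|\hat\psi_\omega|=|n_\omega'|/2\pi$ are at most $\one_{\omega_2}$ almost everywhere. By Plancherel,
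\[
P_1*|g_\omega|^2(0)\le\big(\|h*\check n_\omega\|_2+\|h*\psi_\omega\|_2\big)^2\le4\int_{\omega_2}|\hat h|^2 .
\]
Now sum over the disjoint intervals $\omega_2$.
\end{proof}

\section{The Energy Estimate}\label{sec:energy}

\begin{proposition}\label{prop:energy}
Let $g\in L^\infty$, and let $E$ be a measurable set on which $\M(|g|^2)\le v$. Then for all $f\in L^2$ and $\lambda>0$,
\begin{equation}\label{eq:energy}
\sum_{\omega\in\Omega}\int_{E\cap\{|f_\omega|>\lambda\}}|g_\omega|^2\,dx\lesssim\frac{v}{\lambda^2}\,\|f\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u_\omega=|g_\omega|^2f_\omega/|f_\omega|$ on $E\cap\{|f_\omega|>\lambda\}$, and $u_\omega=0$ elsewhere. This is a bounded function which vanishes outside a set of finite measure. The left side of \eqref{eq:energy} is $N=\sum_\omega\|u_\omega\|_1<\infty$, and
\begin{equation}\label{eq:dual}
\lambda N\le\sum_\omega\langle f_\omega,u_\omega\rangle=\Big\langle\hat f,\sum_\omega m_\omega\hat u_\omega\Big\rangle\le\|f\|_2\,\Big\|\sum_\omega m_\omega\hat u_\omega\Big\|_2 .
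\end{equation}

Let $\Omega(\omega)$ be the set of $\omega'\in\Omega$ with $\ell_{\omega'}\ge\ell_\omega$ and $\omega_1'\cap\omega_1\ne\emptyset$. For such a square, $\omega_1'$ contains one of the two endpoints of $\omega_1$. So $\Omega(\omega)$ is a union of two columns, and Lemma \ref{lem:column} gives
\[
\sum_{\omega'\in\Omega(\omega)}P_{\ell_\omega}*|u_{\omega'}|\le\sum_{\omega'\in\Omega(\omega)}P_{\ell_\omega}*|g_{\omega'}|^2\le8\pi\,\M(|g|^2)\le8\pi v\qquad\text{on }E.
\]
We expand the square of the last norm in \eqref{eq:dual}, and order each pair of squares by side length. Using \eqref{eq:kernel} and the fact that $u_\omega$ vanishes outside $E$, we get
\begin{align*}
\Big\|\sum_\omega m_\omega\hat u_\omega\Big\|_2^2
&\le2\sum_\omega\sum_{\omega'\in\Omega(\omega)}\big|\big\langle u_\omega,(m_\omega m_{\omega'})^\vee*u_{\omega'}\big\rangle\big|\\
&\lesssim\sum_\omega\int_E|u_\omega|\sum_{\omega'\in\Omega(\omega)}P_{\ell_\omega}*|u_{\omega'}|\,dx\lesssim vN .
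\end{align*}
Thus $\lambda^2N^2\lesssim vN\|f\|_2^2$, which is \eqref{eq:energy}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $g$ with $\|g\|_\infty\le1$, and give $\R\times\Omega$ the measure which equals $|g_\omega(x)|^2\,dx$ on $\R\times\{\omega\}$. The linear map $f\mapsto f_\omega(x)$ is bounded on $L^\infty$ by \eqref{eq:size}. It is of weak type $(2,2)$ by Proposition \ref{prop:energy} with $E=\R$ and $v=1$. By Marcinkiewicz's theorem it is of strong type $(r,r)$. Since $|g_\omega|\lesssim1$,
\[
\|T(f,g)\|_r^r\lesssim\sum_\omega\int_\R|f_\omega|^r|g_\omega|^2\,dx\lesssim\|f\|_r^r,
\]
which is \eqref{eq:v1}.

Next take $f=\one_F$. Let $u,v>0$ satisfy $uv=t^{r'}$, and set $E=\{\M f\le u,\ \M g\le v\}$. On $E$ we have $\M(|g|^2)\le v$, and \eqref{eq:size} gives $|f_\omega|\le Cu$ and $|g_\omega|\le Cv$. By Proposition \ref{prop:energy}, and because $r>2$,
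\begin{align*}
\int_ET(f,g)^r\,dx
&\lesssim v^{r-2}\int_0^{Cu}\lambda^{r-1}\sum_\omega\int_{E\cap\{|f_\omega|>\lambda\}}|g_\omega|^2\,dx\,d\lambda\\
&\lesssim v^{r-1}|F|\int_0^{Cu}\lambda^{r-3}\,d\lambda\lesssim(uv)^{r-1}\frac{|F|}u=t^r\,\frac{|F|}u .
\end{align*}
Chebyshev's inequality on $E$ and the weak $(1,1)$ bound for $\M$ now yield
\[
|\{T(\one_F,g)>t\}|\lesssim\frac{|F|}u+|\{\M g>v\}| .
\]
For $v=1$ the last set is empty, and we obtain \eqref{eq:v2}. For $g=\one_G$ its measure is $O(|G|/v)$. We may assume $|F|,|G|>0$, and the choice $u=t^{r'/2}(|F|/|G|)^{1/2}$ gives \eqref{eq:v3}.
\end{proof}

It remains to interpolate. Say that $T$ has \emph{restricted weak type at} $(\alpha,\beta)\in[0,1)^2\setminus\{(0,0)\}$ if
\begin{equation}\label{eq:rwt}
t\,|\{T(\one_F,\one_G)>t\}|^{\alpha+\beta}\lesssim|F|^\alpha|G|^\beta
\end{equation}
for all $t>0$ and all sets $F,G$ of finite positive measure. We use two textbook forms of Marcinkiewicz's theorem. Both give bounds on simple functions, with constants that depend only on the exponents and on the constants in the hypotheses.
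\begin{enumerate}
\item[(M1)] Let $S$ be sublinear and $1<p_0<p<p_1<\infty$. If $|\{|S\one_F|>t\}|\lesssim t^{-p_j}|F|$ for $j=0,1$, then $\|Sf\|_p\lesssim\|f\|_p$. See \cite[Section 1.4]{G1}.
\item[(M2)] Let $T$ be sublinear in each argument, and of restricted weak type at the three vertices of a triangle with $(\frac1p,\frac1q)$ in its interior. Then $\|T(f,g)\|_s\lesssim\|f\|_p\|g\|_q$, where $\frac1s=\frac1p+\frac1q$ and $s<1$ is allowed. See \cite{GLLZ} or \cite[Section 7.2]{G2}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:model}, we need only consider a model operator $T$. Exchanging its two arguments gives another model operator, so Proposition \ref{prop:main} also holds with the roles of $f$ and $g$ reversed.

If $q=\infty$, then $r'<p=s<r$. We fix $g$ and apply (M1) to \eqref{eq:v1} and \eqref{eq:v2}. The case $p=\infty$ is symmetric.

Otherwise $(\frac1p,\frac1q)$ lies in the interior of the pentagon \eqref{eq:pentagon}. Proposition \ref{prop:main} gives \eqref{eq:rwt} at the five vertices. Taking geometric means gives it on the whole pentagon, so (M2) applies.

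In both cases Fatou's lemma extends the bound from simple functions to all functions, because convergence in $L^p$ or $L^q$ implies pointwise convergence of each $f_\omega$ or $g_\omega$.
\end{proof}

\section{An extension to $s\ge r$}\label{sec:ext}

With \eqref{eq:v1} in the role of Plancherel's theorem, the sharp function argument of Rubio de Francia \cite{RF} carries over to the bilinear setting. Write
\[
w^\#(x)=\sup_{I\ni x}\ \inf_c\frac1{|I|}\int_I|w-c| .
\]
We use the inequality of Fefferman and Stein \cite{FS}: $\|w\|_p\lesssim\|w^\#\|_p$ for $w\in L^p$ and $1<p<\infty$.

\begin{theorem}\label{thm:ext}
Inequality \eqref{eq:main} holds whenever $r>2$, $r'<p,q\le\infty$ and $\frac1s=\frac1p+\frac1q>0$.
\end{theorem}

\begin{proof}
Let $T$ be a model operator and $\|g\|_\infty\le1$. It suffices to show that $\|T(f,g)\|_p\lesssim\|f\|_p$ for $r<p<\infty$. Indeed, the first and last vertices in \eqref{eq:pentagon} can then be moved arbitrarily close to the origin, and we interpolate as before. Since $\Omega$ is finite, $T(f,g)\in L^p$ for $f\in L^p$. So it is enough to prove that
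\begin{equation}\label{eq:sharp}
T(f,g)^\#\lesssim\M(|f|^r)^{1/r}.
\end{equation}

\emph{Step 1: one scale.} Let $\Omega_k=\{\omega:2^k\le\ell_\omega<2^{k+1}\}$, and let $(a_\omega,b_\omega)$ be the lower left corner of $\omega$. Put
\[
V_kf(x)=\big(e^{-2\pi i(a_\omega+b_\omega)x}f_\omega(x)g_\omega(x)\big)_{\omega\in\Omega_k}.
\]
We claim that
\begin{equation}\label{eq:scale}
\|V_kf(x)\|_{\ell^r}+2^{-k}\|(V_kf)'(x)\|_{\ell^r}\lesssim\big(P_{2^k}*|f|^2(x)\big)^{1/2}.
\end{equation}
We may take $k=0$ and $x=0$. Let $h_1(y)=f(y)/(y+i)$ and $h_2(y)=g(y)/(y+i)$, both of which are in $L^2$. By \eqref{eq:identity} and Cauchy--Schwarz,
\[
|g_\omega(0)|\le2\int_{\omega_2}|\hat h_2|\lesssim\|\hat h_2\|_{L^2(\omega_2)},
\]
and likewise $|f_\omega(0)|\lesssim\|\hat h_1\|_{L^2(\omega_1)}$. As the squares are disjoint and $r>2$,
\[
\|V_0f(0)\|_{\ell^r}^2\lesssim\sum_{\omega\in\Omega_0}\iint_\omega|\hat h_1(\xi)\hat h_2(\eta)|^2\,d\xi\,d\eta\le\|h_1\|_2^2\|h_2\|_2^2\lesssim P_1*|f|^2(0).
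\]
Differentiating $V_0f$ produces two vectors of the same form. In one, $m_\omega$ is replaced by $2\pi i(\xi-a_\omega)m_\omega$; in the other, $n_\omega$ is replaced by $2\pi i(\eta-b_\omega)n_\omega$. These are bounded multiples of bumps, so \eqref{eq:scale} follows.

\emph{Step 2: summing the scales.} Fix an interval $I\ni x_0$, and let $A=\M(|f|^r)(x_0)^{1/r}$. Note that $\M(|f|^2)(x_0)\le A^2$. Let
\[
U=\Big(\sum_{2^k|I|<1}\|V_kf\|_{\ell^r}^r\Big)^{1/r}.
\]
For $2^k|I|<1$ and $x\in I$, we have $P_{2^k}*|f|^2(x)\lesssim P_{2^k}*|f|^2(x_0)\lesssim A^2$. The derivative bound in \eqref{eq:scale} then gives
\[
|U(x)-U(x_0)|\lesssim\sum_{2^k|I|<1}2^k|I|\,A\lesssim A\qquad(x\in I).
\]
For the remaining scales, put $\tilde f=f\one_{\R\setminus3I}$. On $I$ we have $P_{2^k}*|\tilde f|^2\lesssim(2^k|I|)^{-1}A^2$. By \eqref{eq:scale} again, on $I$,
\[
0\le T(f,g)-U\le T(f\one_{3I},g)+\sum_{2^k|I|\ge1}\|V_k\tilde f\|_{\ell^r}\le T(f\one_{3I},g)+CA .
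\]
Finally, the mean of $T(f\one_{3I},g)$ over $I$ is $O(A)$ by H\"older's inequality and \eqref{eq:v1}. Hence the mean of $|T(f,g)-U(x_0)|$ over $I$ is $O(A)$, which proves \eqref{eq:sharp}.
\end{proof}

\end{document}
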